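\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oq}{\mathcal{O}_q(M_{m,n}(\mathbb{K}))}

\title[Dimension of $\HH$-strata in quantum matrices]{A short proof of the dimension formula for $\HH$-strata in quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T20; 20G42; 05A05}

\begin{document}

\begin{abstract}
Bell, Casteels and Launois proved that the dimension of an $\HH$-stratum in the algebra of $m\times n$ quantum matrices equals the number of odd cycles in a permutation read off from its Cauchon diagram. We give a short proof. We write numbers on the edges of the diagram, equal along each pipe and opposite at the two ends of each row and column. Solving these conditions along the pipes counts the odd cycles. Solving them along the rows and columns gives the kernel of the commutation matrix of the stratum.
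\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field, let $q\in\K^*$ be an element that is not a root of unity, and let $\Oq$ be the algebra of $m\times n$ quantum matrices. Goodearl and Letzter~\cite{gl2} used the action of the torus $\HH=(\K^*)^{m+n}$ to cut the prime spectrum of this algebra into finitely many \emph{$\HH$-strata}, one for each $\HH$-invariant prime ideal, or \emph{$\HH$-prime}. Every stratum looks like the spectrum of a commutative Laurent polynomial ring, so its homeomorphism type is determined by its dimension. In particular, the dimension decides whether the $\HH$-prime is primitive.

Cauchon~\cite{cauchon2} indexed the $\HH$-primes by certain grids of black and white squares. Laying pipes on such a grid produces a permutation of its rows and columns, called the \emph{toric permutation}. The purpose of this note is to give a simple proof of the following theorem of Bell, Casteels and Launois~\cite[Theorem~1.1]{bcl}.

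\begin{thm}\label{main}
If an $\HH$-prime $J$ of $\Oq$ has toric permutation $\tau$, then the $\HH$-stratum of $J$ has dimension equal to the number of odd cycles of $\tau$.
\end{thm}

Here, as in~\cite{bcl}, a cycle is \emph{odd} when it is an odd permutation, that is, when its length is even.

Our starting point is the same as that of~\cite{bcl}. By a general result of Bell and Launois~\cite{bl}, recalled in Section~\ref{prelim}, the dimension is the nullity of a skew-symmetric matrix $M(D)$ indexed by the white squares of the grid $D$. The problem is to see the cycles of $\tau$ in this matrix. In~\cite{bcl} this is done with two linear maps between $\ker M(D)$ and the kernel of a sum of two permutation matrices. One map is shown to be well defined by telescoping sums, the other by an induction along a pipe with cases according to parity, and each then needs a proof of injectivity.

The other proofs known to us treat the wider class of quantum Schubert cells. Bell, Casteels and Launois~\cite{bcl2} argue through a sequence of identities in the Weyl group, extending a computation of De Concini and Procesi~\cite{dp}. Yakimov~\cite{yak1} uses representation theory, under stronger hypotheses on $\K$ and $q$; see also~\cite{yak2}.

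The proof given here is specific to quantum matrices, and it takes the unknowns to be numbers on the \emph{edges} of the grid. To a vector $w$ on the white squares we attach the function whose value on an edge is the sum of $w$ on one side of the edge minus the sum on the other side, within its row or column. The entry of $M(D)w$ at a white square then measures the change in this function along either of the two pipes through the square. So $w$ lies in the kernel exactly when the function is constant on pipes, and the theorem follows. There is no induction and no computation in the Weyl group, and the inverse map can be read off directly.

The argument owes a clear debt to~\cite{bcl}, where these signed sums already occur, on horizontal edges, inside the induction. Remark~\ref{credit} gives the details. A related phenomenon, not used here, is the description of Casimir functions by zig-zag paths in the work of Goncharov and Kenyon~\cite{gk}.

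\section{Preliminaries}\label{prelim}

This section fixes notation and states the results that we take from the literature. None of them involves pipes or permutations.

\subsection{Quantum Matrices and $\HH$-Strata}
The $\K$-algebra $\Oq$ has generators $x_{i,j}$, for $1\le i\le m$ and $1\le j\le n$, and defining relations
\begin{align*}
x_{i,j}x_{i,k}&=q\,x_{i,k}x_{i,j}, & x_{i,k}x_{\ell,j}&=x_{\ell,j}x_{i,k},\\
x_{i,j}x_{\ell,j}&=q\,x_{\ell,j}x_{i,j}, & x_{i,j}x_{\ell,k}&=x_{\ell,k}x_{i,j}+(q-q^{-1})x_{i,k}x_{\ell,j},
\end{align*}
where $i<\ell$ and $j<k$. The torus $\HH$ acts by rescaling the rows and columns of the matrix $(x_{i,j})$. The \emph{$\HH$-stratum} of an $\HH$-prime $J$ is the set $Y_J$ of prime ideals $P$ with $\bigcap_{h\in\HH}h\cdot P=J$, in the Zariski topology. Its \emph{dimension} is the greatest length of a chain of primes in it.

\subsection{Cauchon Diagrams}
A \emph{diagram} $D$ is an $m\times n$ array of black and white squares. It is a \emph{Cauchon diagram} if no black square has both a white square above it in its column and a white square to its left in its row.

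The matrix $M(D)$ has its rows and columns indexed by the white squares. Its $(s,s')$ entry is $1$ if $s'$ lies above $s$ in the same column or to the left of $s$ in the same row, is $-1$ if $s'$ lies below $s$ in the same column or to the right of $s$ in the same row, and is $0$ otherwise. Kernels are taken over $\Q$.

Let $T_D$ be the quantum torus over $\K$ with one invertible generator $t_s$ for each white square, and with relations $t_{s'}t_s=q^{M(D)[s,s']}t_st_{s'}$. Cauchon's deleting-derivations algorithm gives the following; see~\cite{cauchon2} and~\cite[Th\'eor\`emes 5.1.1 and 5.5.1]{cauchon1}.

\begin{thm}[Cauchon]\label{cauchon}
The algorithm puts the $\HH$-primes of $\Oq$ in bijection with the $m\times n$ Cauchon diagrams. If $J$ corresponds to $D$, then $Y_J$ is homeomorphic to the prime spectrum of $T_D$.
\end{thm}

\begin{thm}[{Bell and Launois~\cite[Theorem 3.1]{bl}}]\label{BL}
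If $J$ corresponds to $D$, then $Y_J$ has dimension $\dim\ker M(D)$.
\end{thm}

We recall how Bell and Launois deduce this from Theorem~\ref{cauchon}. The spectrum of a quantum torus is homeomorphic to that of its centre~\cite[Corollary 1.5]{gl1}, and the centre is spanned by the central monomials. As $q$ is not a root of unity, $\prod_s t_s^{w_s}$ is central if and only if $M(D)w=0$. The centre of $T_D$ is thus a Laurent polynomial ring in $\dim\ker M(D)$ variables.

\section{Pipe Dreams and Permutations}

Let $D$ be any diagram. The sides of its squares are called \emph{edges}, and the left, right, bottom and top edges of a square $s$ are written $W_s$, $E_s$, $S_s$ and $N_s$. A \emph{line} is a row or a column. The edges \emph{of} a row are its $n+1$ vertical edges, and the edges \emph{of} a column are its $m+1$ horizontal edges, so each edge belongs to exactly one line. The right or bottom end of a line is its \emph{entrance}, and the left or top end is its \emph{exit}.

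In a white square we join $S_s$ to $W_s$ and $E_s$ to $N_s$. In a black square we join $S_s$ to $N_s$ and $E_s$ to $W_s$ (Figure~\ref{tiles}). These segments link up into \emph{pipes}. A pipe only ever moves up or left, so it cannot close up. Hence every edge lies on exactly one pipe, and every pipe runs from an entrance to an exit.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0) rectangle (2,2);
\draw[very thick,->] (1,0) arc (0:90:1);
\draw[very thick,->] (2,1) arc (270:180:1);
\fill[gray!50] (6,0) rectangle (8,2);
\draw (6,0) rectangle (8,2);
\draw[very thick,->] (7,0) -- (7,2);
\draw[very thick,->] (8,1) -- (6,1);
\foreach \x in {0,6}{
\node[left] at (\x,1) {$W_s$};
\node[right] at (\x+2,1) {$E_s$};
\node[below] at (\x+1,0) {$S_s$};
\node[above] at (\x+1,2) {$N_s$};}
\end{tikzpicture}
\caption{The pipes in a white square and in a black square.}
\label{tiles}
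\end{figure}

\begin{defn}
The \emph{toric permutation} of $D$ is the permutation $\tau$ of the $m+n$ lines such that the pipe starting at the entrance of line $a$ ends at the exit of line $\tau(a)$. The toric permutation of an $\HH$-prime is that of its Cauchon diagram.
\end{defn}

This is the permutation $\sigma\omega^{-1}$ of~\cite[Definition 4.1]{bcl}. There, entrances and exits are numbered separately, $\sigma$ sends each entrance to the exit of its pipe, and $\omega$ sends each entrance to the exit of its own line. Naming each line by the number of its exit gives $\tau=\sigma\omega^{-1}$.

\section{Dimension of the $\HH$-strata}

Throughout this section $D$ is an arbitrary diagram, not necessarily Cauchon, with toric permutation $\tau$.

\subsection{Functions on Edges}

\begin{defn}
A function $f$ from the edges of $D$ to $\Q$ is \emph{antiperiodic} if it takes opposite values at the two ends of every line. We write $V(D)$ for the vector space of antiperiodic functions that are constant on each pipe.
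\end{defn}

We first describe $V(D)$ by following the pipes.

\begin{lem}\label{cycles}
The dimension of $V(D)$ is the number of odd cycles of $\tau$.
\end{lem}

\begin{proof}
A function constant on pipes is a free choice of a value $v_a$ at the entrance of each line $a$. The two ends of line $\tau(a)$ then carry $v_{\tau(a)}$ and $v_a$, so antiperiodicity says that $v_{\tau(a)}=-v_a$ for all $a$. These equations leave one free parameter on each cycle of even length, and force $v=0$ on each cycle of odd length.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We now describe $V(D)$ by following the lines. Let $w$ be a rational vector indexed by the white squares, and put $w_s=0$ when $s$ is black. For an edge $e$, summing only over the squares in the line of $e$, set
\[
f_w(e)=\sum_{s\text{ left of or below }e}w_s\;-\sum_{s\text{ right of or above }e}w_s .
\]

\begin{thm}\label{iso}
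The map $w\mapsto f_w$ is an isomorphism from $\ker M(D)$ onto $V(D)$.
\end{thm}

\begin{proof}
For a square $s$, let $L_s$, $R_s$ be the sums of $w$ strictly to the left and right of $s$ in its row, and let $A_s$, $B_s$ be the sums strictly above and below $s$ in its column. Then
\begin{equation}\label{four}
\begin{aligned}
f_w(W_s)&=L_s-w_s-R_s, &\qquad f_w(E_s)&=L_s+w_s-R_s,\\
f_w(S_s)&=B_s-w_s-A_s, &\qquad f_w(N_s)&=B_s+w_s-A_s.
\end{aligned}
\end{equation}
The values of $f_w$ at the two ends of a line are plus and minus the sum of $w$ on that line. So $f=f_w$ is antiperiodic, and by~\eqref{four} it satisfies
\begin{equation}\label{jump}
f(E_s)-f(W_s)=2w_s=f(N_s)-f(S_s)\qquad\text{for every square }s.
\end{equation}
It is the only such function, because the difference of two of them is antiperiodic and constant on each line, hence zero.

By~\eqref{jump}, $f_w$ does not change along either pipe through a black square. At a white square, \eqref{four} gives
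\begin{equation}\label{key}
f_w(W_s)-f_w(S_s)=f_w(E_s)-f_w(N_s)=A_s+L_s-B_s-R_s=(M(D)w)_s .
\end{equation}
Therefore $f_w\in V(D)$ if and only if $M(D)w=0$.

The map is linear, and it is injective by~\eqref{jump}. Finally, let $f\in V(D)$. As $f$ is constant on pipes, the differences $f(E_s)-f(W_s)$ and $f(N_s)-f(S_s)$ are equal at a white square and are both zero at a black square. Calling their common value $2w_s$ gives~\eqref{jump}. Thus $f=f_w$, and $w\in\ker M(D)$ by the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D$ be the Cauchon diagram of $J$. By Theorems~\ref{BL} and~\ref{iso} we have $\dim Y_J=\dim\ker M(D)=\dim V(D)$. By Lemma~\ref{cycles}, this is the number of odd cycles of $\tau$.
\end{proof}

\begin{ex}
The Cauchon diagram in Figure~\ref{example} has toric permutation $(1\,3)(2\,5\,4)$. Only $(1\,3)$ is odd, so the stratum has dimension one. The space $V(D)$ is spanned by the function $f$ equal to $2$ on the pipe entering line $1$, to $-2$ on the pipe entering line $3$, and to $0$ elsewhere. Halving the jump of $f$ across each white square gives a vector $w$ that spans $\ker M(D)$.
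\end{ex}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.5]
\fill[gray!50] (1,1) rectangle (2,2);
\draw (0,0) grid (3,2);
\foreach \x/\y in {0/0,1/0,2/0,0/1,2/1}{
\draw[very thick] (\x+0.5,\y) arc (0:90:0.5);
\draw[very thick] (\x+1,\y+0.5) arc (270:180:0.5);}
\draw[very thick] (1.5,1) -- (1.5,2);
\draw[very thick] (1,1.5) -- (2,1.5);
\foreach \y/\lab in {0.5/1,1.5/2}{
\node[left] at (0,\y) {$\lab$};
\node[right] at (3,\y) {$\lab$};}
\foreach \x/\lab in {0.5/3,1.5/4,2.5/5}{
\node[below] at (\x,0) {$\lab$};
\node[above] at (\x,2) {$\lab$};}
\begin{scope}[xshift=4.5cm]
\fill[gray!50] (1,1) rectangle (2,2);
\draw (0,0) grid (3,2);
\foreach \x/\y/\val in {0.5/1.5/1,2.5/1.5/-1,0.5/0.5/1,1.5/0.5/0,2.5/0.5/1}{
\node at (\x,\y) {$\mathbf{\val}$};}
\foreach \x/\y/\val in {0/1.5/0,1/1.5/2,2/1.5/2,3/1.5/0,0/0.5/-2,1/0.5/0,2/0.5/0,3/0.5/2,0.5/0/-2,0.5/1/0,0.5/2/2,1.5/0/0,1.5/1/0,1.5/2/0,2.5/0/0,2.5/1/2,2.5/2/0}{
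\node[fill=white,inner sep=1.5pt] at (\x,\y) {\scriptsize$\val$};}
\end{scope}
\end{tikzpicture}
\caption{Left: the pipes, with the lines numbered. Right: the vector $w$ in the squares and the function $f=f_w$ on the edges.}
\label{example}
\end{figure}

\begin{rem}\label{credit}
The count in Lemma~\ref{cycles} is the one made in~\cite[Lemmas 4.2 and 4.3]{bcl}, and the two maps in the proof of~\cite[Theorem 4.6]{bcl} can be recognized in Theorem~\ref{iso}. Their map $\psi$ lists the values of $-f_w$ at the entrances, their map $\phi$ takes the difference of the values on the two pipes in a white square, and the quantity followed in their induction is $-f_w$ on horizontal edges. The new step is to work with the function on all edges, characterized by antiperiodicity and~\eqref{jump}. The single identity~\eqref{key} then serves in both directions.
\end{rem}

\begin{rem}
Lemma~\ref{cycles} and Theorem~\ref{iso} hold, with the same proofs, when $\Q$ is replaced by any field of characteristic other than $2$. So $M(D)$ has the same rank modulo every odd prime as it has over $\Q$. This recovers the theorem of Bell, Launois and Rogers~\cite{blr} that the nonzero invariant factors of $M(D)$ are powers of $2$.
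\end{rem}

\begin{thebibliography}{99}

\bibitem{bcl} J.~Bell, K.~Casteels and S.~Launois, \emph{Enumeration of $\HH$-strata in quantum matrices with respect to dimension}, arXiv:1009.2474.

\bibitem{bcl2} J.~Bell, K.~Casteels and S.~Launois, \emph{Primitive ideals in quantum Schubert cells: dimension of the strata}, arXiv:1009.1347.

\bibitem{bl} J.~Bell and S.~Launois, \emph{On the dimension of $H$-strata in quantum algebras}, Algebra Number Theory \textbf{4} (2010), 175--200.

\bibitem{blr} J.~Bell, S.~Launois and A.~Rogers, \emph{Quantum Grassmannians and their associated quantum Schubert varieties at roots of unity}, arXiv:2212.03799.

\bibitem{cauchon1} G.~Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003), 476--518.

\bibitem{cauchon2} G.~Cauchon, \emph{Spectre premier de $O_q(M_n(k))$: image canonique et s\'eparation normale}, J. Algebra \textbf{260} (2003), 519--569.

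\bibitem{dp} C.~De Concini and C.~Procesi, \emph{Quantum groups}, in: $D$-modules, representation theory, and quantum groups (Venice, 1992), Lecture Notes in Math. \textbf{1565}, Springer, 1993, 31--140.

\bibitem{gk} A.~B. Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, arXiv:1107.5588.

\bibitem{gl1} K.~R. Goodearl and E.~S. Letzter, \emph{Prime and primitive spectra of multiparameter quantum affine spaces}, in: Trends in ring theory (Miskolc, 1996), CMS Conf. Proc. \textbf{22}, Amer. Math. Soc., 1998, 39--58.

\bibitem{gl2} K.~R. Goodearl and E.~S. Letzter, \emph{The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

\bibitem{yak1} M.~Yakimov, \emph{Strata of prime ideals of De Concini--Kac--Procesi algebras and Poisson geometry}, arXiv:1103.3451.

\bibitem{yak2} M.~Yakimov, \emph{Spectra and catenarity of multiparameter quantum Schubert cells}, arXiv:1112.2235.

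\end{thebibliography}

\end{document}
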